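\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb}

\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbD}{{\mathbb D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A direct construction of finite type models]{A direct construction of finite type models for tree almost automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sauer and Thumann that tree almost automorphism groups, among them the Neretin groups, are of type $F_\infty$. A model of finite type is built from the empty space by killing homotopy groups. The proof needs no cell trading, no version of Brown's criterion and no Morse theory, and it quotes only textbook algebraic topology.
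\end{abstract}

\maketitle

\section{Introduction}

The Neretin groups are locally compact relatives of Thompson's group $V$. They are known to be simple~\cite{kapoudjian}, to contain no lattice~\cite{bcgm} and to have compact presentations~\cite{boudec}. Restricting the local action on the tree to a subgroup $D\leq\sym(q)$ leads to the \emph{tree almost automorphism groups} $\calA^D_{qr}$ studied in~\cite{caprace,boudec} (Definition~\ref{defn:group}). The case $D=\sym(q)$ gives the Neretin groups, and $D=\{1\}$ gives the Higman-Thompson groups $V_{qr}$, which are of type $F_\infty$ by a theorem of Brown~\cite{brown}. Sauer and Thumann extended Brown's theorem to the whole family, using the following notion. The terminology is explained in Subsection~\ref{sub:cw}.

\begin{defn}[\cite{st}]
A totally disconnected group $G$ is of \emph{type $F_\infty$} if there is a contractible proper smooth $G$-CW-complex of finite type.
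\end{defn}

The purpose of this paper is a simpler proof of their result. It is completed in Subsection~\ref{sub:conclusion}.

\begin{theorem}[Sauer-Thumann]\label{thm:main}
For all $q\geq 2$, $r\geq 1$ and $D\leq\sym(q)$, the group $\calA^D_{qr}$ is of type $F_\infty$.
\end{theorem}

The proof in~\cite{st} starts from a contractible complex which is not of finite type. It studies a filtration of this complex and its fixed point sets by three applications of Morse theory, and then removes the surplus cells by an infinite process of equivariant cell trading. Since then, Castellano and Corob Cook~\cite{cc} have proved Brown's finiteness criterion for totally disconnected locally compact groups, on the basis of a theory of topological modules. This offers another way of passing from a filtration to finiteness properties. Genevois, Lonjou and Urech~\cite[Theorem~4.18]{glu} recovered the case $D=\sym(q)$ from an action on a CAT(0) cube complex, which again is not itself of finite type.

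We never construct the large complex, so there is nothing to remove. Instead we attach cells one orbit at a time and label each cell by an element $x$ of the usual directed poset of a Thompson-like group. The only rule is that the subcomplex $X_x$ of cells with label $\leq x$ is to be made contractible, and that no $d$-cell is attached when none is needed. The resulting complex is an increasing union of contractible complexes. It is of finite type because the cells with label $<x$ already form a $(d-1)$-connected complex once $x$ has level at least $q^2d+q$. This last fact is proved by a single induction (Lemma~\ref{lem:conn}).

\begin{remark}
Several ingredients come from earlier work. The poset, its directedness and the covering of its lower sets in Lemma~\ref{lem:mergers} go back to Brown~\cite[Section~4]{brown}. We describe it in the manner of Farley and Hughes~\cite[Section~3]{fh}, and it also occurs in~\cite[Subsection~4.2]{st}. The fact that the groups $K_x$ below fix everything beneath $x$ was observed in~\cite[Subsection~4.5]{st}. The induction in Lemma~\ref{lem:conn} adapts the argument of Belk and Forrest~\cite[Section~4]{bf} for grounded flag complexes. Labelled complexes are modelled on the cellular resolutions of Bayer and Sturmfels~\cite{bs} and on CW-complexes over a category~\cite{dl}; see also~\cite{desilva} for cell complexes over finite posets. Our contribution is to build such a complex equivariantly and to run the connectivity argument inside it, so that it is already the desired model.
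\end{remark}

\begin{remark}
Bonn and Sauer~\cite[Theorem~1.2]{bonn} show that type $F_n$ passes from a discrete group to its Schlichting completion if the commensurated subgroup is of type $F_{n-1}$. This does not reduce Theorem~\ref{thm:main} to Brown's theorem, because for $D\neq\{1\}$ the relevant subgroup of $V_{qr}$ is infinite and locally finite. Our argument does not use Brown's theorem and reproves it as the case $D=\{1\}$.
\end{remark}

\section{Tools from equivariant topology}

\subsection{CW-complexes and connectivity}\label{sub:cw}

Let $G$ be a totally disconnected locally compact group. A \emph{proper smooth $G$-CW-complex} is a CW-complex $X$ with a $G$-action in which each skeleton $X^{(d)}$ arises from $X^{(d-1)}$ by attaching orbits of cells $G/H\times\bbD^d$ along $G$-maps $G/H\times S^{d-1}\to X^{(d-1)}$, where the subgroups $H$ are compact and open. Here $X^{(-1)}=S^{-1}=\emptyset$. In particular, the stabilizer of a cell fixes that cell pointwise. The complex is of \emph{finite type} if it has finitely many orbits of cells in each dimension.

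By convention, every space is $(-2)$-connected, and $(-1)$-connected means non-empty. We record two standard facts. The theorems named in their proofs, and Whitehead's theorem that a CW-complex which is $k$-connected for all $k$ is contractible, can be found in~\cite{hatcher}.

\begin{lemma}\label{lem:glue}
Let $k\geq0$. If a CW-complex is the union of two $k$-connected subcomplexes with $(k-1)$-connected intersection, then it is $k$-connected.
\end{lemma}
\begin{proof}
This is clear for $k=0$. For $k\geq1$ the union is simply connected by van Kampen's theorem. Its reduced homology vanishes up to degree $k$ by the Mayer-Vietoris sequence, and the Hurewicz theorem applies.
\end{proof}

\begin{lemma}\label{lem:kill}
Let $d\geq0$ and let $Y$ be a $(d-2)$-connected CW-complex with finitely many cells in each dimension. Then $Y$ can be made $(d-1)$-connected by attaching finitely many $d$-cells to $Y^{(d-1)}$. It remains so if further cells of dimension at least $d$ are attached.
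\end{lemma}
\begin{proof}
For $d=0$ add a point, and for $d=1$ join the components by edges. For $d\geq2$ the group $\pi_{d-1}(Y)$ is finitely generated, by finiteness of the $1$-skeleton if $d=2$ and by the Hurewicz theorem if $d\geq3$. Attach cells along cellular representatives of the generators. Both claims follow by cellular approximation.
\end{proof}

\subsection{Complexes labelled by a poset}\label{sub:labelled}

\begin{defn}\label{defn:graded}
A \emph{graded $G$-poset} is a poset $\calP$ with an order-preserving $G$-action, together with a \emph{level} $|x|\in\bbN$ and a compact open subgroup $K_x\leq G$ for each $x\in\calP$, such that:
\begin{enumerate}
\item[(P1)] Two elements have the same level if and only if they lie in the same orbit.
\item[(P2)] $K_x$ is a subgroup of finite index in the stabilizer $G_x$, and $K_{gx}=gK_xg^{-1}$.
\item[(P3)] For each $x$ there are only finitely many $y<x$, and they satisfy $|y|<|x|$ and $K_y\supset K_x$.
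\end{enumerate}
\end{defn}

\begin{defn}
Let $\calP$ be a graded $G$-poset. A \emph{$\calP$-labelled complex} is a proper smooth $G$-CW-complex $X$ with a $G$-map, called the \emph{label}, from its set of open cells to $\calP$, such that for each $x\in\calP$:
\begin{enumerate}
\item[(L1)] The cells with label $\leq x$ form a subcomplex $X_x$.
\item[(L2)] Every cell with label $x$ has stabilizer $K_x$.
\item[(L3)] In each dimension only finitely many cells have label $x$.
\end{enumerate}
We call $X_{<x}:=\bigcup_{y<x}X_y$ the \emph{lower subcomplex} of $x$.
\end{defn}

Note that $gX_x=X_{gx}$. By (P3), the complex $X_x$ has finitely many cells in each dimension and is fixed pointwise by $K_x$.

\begin{prop}\label{prop:build}
For every graded $G$-poset $\calP$ there is a $\calP$-labelled complex $X$ such that for all $x\in\calP$ and $d\geq0$:
\begin{enumerate}
\item $X_x$ is contractible.
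\item If $X_{<x}$ is $(d-1)$-connected, then no $d$-cell has label $x$.
\end{enumerate}
\end{prop}
\begin{proof}
We first describe how to enlarge a labelled complex $X$. Let $x\in\calP$ and let $f\colon S^{d-1}\to X_x^{(d-1)}$ be any map. Since $K_x$ fixes $X_x$ pointwise, the $G$-map
\[G/K_x\times S^{d-1}\to X^{(d-1)},\qquad (gK_x,p)\mapsto gf(p)\]
is well defined. Attach $G/K_x\times\bbD^d$ along it, and give the cell indexed by $gK_x$ the label $gx$. This cell has stabilizer $K_{gx}$ and its boundary lies in $X_{gx}$. Each label in the orbit of $x$ is given to $[G_x:K_x]<\infty$ new cells. So the result is again a labelled complex, and we say that we have \emph{attached an orbit along $f$}. The complexes $X_y$ with $|y|<|x|$ do not change. The complex $X_x$ gains finitely many $d$-cells, one of which is attached along $f$.

Now start with $X=\emptyset$ and treat the non-empty levels in increasing order. When level $n$ is reached, choose an element $x$ of level $n$. No cell has label $x$ yet, so $X_x=X_{<x}$. For $d=0,1,2,\ldots$ in turn we make $X_x$ $(d-1)$-connected. If it already is, we do nothing. Otherwise it is $(d-2)$-connected by the previous step, and we attach an orbit along each of the finitely many attaching maps provided by Lemma~\ref{lem:kill}.

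Only finitely many orbits are attached in each dimension, so after all these steps we still have a labelled complex. Now $X_x$ is contractible by Whitehead's theorem. If $X_{<x}$ is $(d-1)$-connected, then nothing was done in the steps $0,\ldots,d$. Thus (1) and (2) hold for $x$, and by (P1) for all elements of level $n$. Higher levels do not change $X_x$. Hence the union of all stages is a labelled complex with the required properties.
\end{proof}

\section{Tree almost automorphism groups}

\subsection{Review of the groups}

Fix $q\geq2$, $r\geq1$ and $D\leq\sym(q)$. Let $T$ be the rooted tree of finite words in the letters $1,\ldots,q$, and let $B$ be the Cantor space of infinite words. We write $nT$ and $nB$ for disjoint unions of $n$ copies. The \emph{depth} of a vertex $u$ of $nT$ is its length as a word. Each such vertex defines an embedding
\[\iota_u\colon B\to nB,\qquad \xi\mapsto u\xi,\]
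whose image is called a \emph{ball}. Two balls meet if and only if one of the two vertices is a prefix of the other.

Let $W$ be the profinite group of all automorphisms $w$ of $T$ such that for each vertex $u$ there is $\sigma\in D$ with $w(ui)=w(u)\sigma(i)$ for $i=1,\ldots,q$. It acts on $B$, and the definition gives:
\begin{enumerate}
\item[(W1)] For $w\in W$ and every vertex $u$ of $T$ we have $w\iota_u\in\iota_{w(u)}W$.
\item[(W2)] For $w_1,\ldots,w_q\in W$ there is $w\in W$ with $w\iota_i=\iota_iw_i$ for $i=1,\ldots,q$.
\end{enumerate}
An injective map $\phi\colon mB\to nB$ is \emph{admissible} if $mB$ is covered by balls $\iota_u(B)$ such that $\phi\iota_u\in\iota_vW$ for some vertex $v$ of $nT$. By (W1) and compactness, this condition then holds for all $u$ of sufficiently large depth. Composites of admissible maps and inverses of admissible bijections are admissible.

\begin{defn}\label{defn:group}
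The group $\calA^D_{qr}$ consists of the admissible bijections $rB\to rB$. It carries the group topology in which the profinite group $W^r$ is an open subgroup.
\end{defn}

From now on $G:=\calA^D_{qr}$. The elements of $W^r$ that fix all vertices of $rT$ of depth $l$ form a compact open subgroup $U_l$ of $G$.

\subsection{The poset of tilings}

A \emph{tile} is a class $[\phi]:=\phi W$, where $\phi\colon B\to rB$ is admissible. Its \emph{support} is $\phi(B)$. Its \emph{children} are the $q$ tiles $[\phi\iota_1],\ldots,[\phi\iota_q]$. By (W1) the set of children does not depend on the representative $\phi$. The \emph{descendants} of a tile are the tile itself, its children, their children and so on.

\begin{defn}\leavevmode
\begin{itemize}
\item A \emph{tiling} is a finite set $x$ of tiles whose supports are pairwise disjoint and cover $rB$. Its \emph{level} is its cardinality $|x|$.
\item We write $x\leq y$ if every tile of $y$ is a descendant of a tile of $x$.
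\item A \emph{merger} of $x$ is a tile $t$ all of whose children belong to $x$. Replacing these children by $t$ gives a tiling $x/t<x$ of level $|x|-q+1$.
\item Two mergers are \emph{disjoint} if they have no common child.
\end{itemize}
\end{defn}

Proper descendants have strictly smaller support, so $\leq$ is a partial order on the set $\calP$ of tilings. The group $G$ acts on tiles by $g[\phi]=[g\phi]$, and hence on the poset $\calP$. Let $K_x$ be the subgroup that fixes every tile of $x$.

Representatives of the $n$ tiles of a tiling $x$ combine to an admissible bijection $\Phi_x\colon nB\to rB$. The descendants of the tiles of $x$ are then the tiles $[\Phi_x\iota_u]$, where $u$ runs through the vertices of $nT$. These have distinct supports, so they form a copy of $nT$, which we call the \emph{forest of $x$}. Thus $x\leq y$ means that $y$ is a set of vertices of the forest of $x$.

\subsection{Properties of the poset}

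If $s$ and $t$ are disjoint mergers of $x$, then $s$ is a merger of $x/t$, and $(x/t)/s=(x/s)/t$.

\begin{lemma}\label{lem:mergers}
Let $x$ and $y$ be tilings.
\begin{enumerate}
\item Any $q$ distinct tiles of $x$ are the children of a merger. There are only finitely many mergers of $x$, and $K_x$ fixes each of them.
\item If $y<x$, then $y\leq x/t$ for some merger $t$ of $x$.
\item Let $s\neq t$ be mergers of $x$. Then $y$ is a lower bound of $x/s$ and $x/t$ if and only if $s$ and $t$ are disjoint and $y\leq(x/t)/s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $(a_1,\ldots,a_q)$ be a tuple of distinct tiles of $x$. Their representatives combine to an admissible map $\phi\colon B\to rB$ with $[\phi\iota_i]=a_i$ for all $i$. If $\psi$ is another such map, then $\psi\iota_i=\phi\iota_iw_i$ with $w_i\in W$, so $[\psi]=[\phi]$ by (W2). Hence the tuple determines the merger $[\phi]$, and an element of $G$ that fixes the tuple fixes $[\phi]$. Every merger of $x$ arises from one of these finitely many tuples.

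(2) Regard $x$ as a set of vertices of the forest of $y$, and choose $a\in x$ of maximal depth. Since $x\neq y$, it is not a root. Let $t$ be its parent and let $b$ be any child of $t$. The support of $b$ meets the support of some $c\in x$. By maximality of the depth, $c$ is either $b$ or a proper ancestor of $b$. In the second case $c$ would be a proper ancestor of $a$, which is impossible because distinct tiles of $x$ have disjoint supports. So $b\in x$. Hence $t$ is a merger of $x$, and $x/t$ lies in the forest of $y$.

(3) If $y$ is a lower bound, then $s$ and $t$ are distinct vertices of the forest of $y$ and therefore have no common child. Every tile of $(x/t)/s$ belongs to $x/t$ or equals $s$, so it lies in that forest. Conversely, $(x/t)/s=(x/s)/t$ is a lower bound of $x/s$ and $x/t$.
\end{proof}

Let $z_l$ be the tiling that consists of the tiles $[\iota_v]$ for all vertices $v$ of $rT$ of depth $l$. We have $z_0\leq z_1\leq z_2\leq\cdots$.

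\begin{prop}\label{prop:poset}
Every tiling $x$ satisfies $x\leq z_l$ for large $l$, and $\calP$ is a graded $G$-poset.
\end{prop}
\begin{proof}
Since $\Phi_x$ is admissible, the vertices of a fixed large depth in the forest of $x$ form a tiling $y\geq x$ by tiles of the form $[\iota_v]$. Then $y\leq z_l$ as soon as $l$ is at least the depth of each of these $v$.

The action preserves levels. If $|x|=|y|$, then $\Phi_y\Phi_x^{-1}\in G$ maps $x$ to $y$. This proves (P1). Property (P2) holds because $K_x$ is the kernel of the action of $G_x$ on the finite set $x$. Property (P3) follows from Lemma~\ref{lem:mergers}(1) and (2) by induction on $|x|$.

It remains to see that $K_x$ is compact and open. By (P3) we have $K_{z_l}\subset K_{z_0}=W^r$. By (W1), an element $g\in W^r$ maps $[\iota_v]$ to $[\iota_{g(v)}]$. Hence $K_{z_l}=U_l$. Now choose $l$ with $x\leq z_l$. Then $U_l\subset K_x$ by (P3). The group $K_x$ acts on the forest of $x$ and preserves depth, so each of the finitely many tiles of $z_l$ has a finite $K_x$-orbit. Thus $K_x$ contains the compact open group $U_l$ with finite index.
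\end{proof}

\subsection{Connectivity of the lower subcomplexes}

Let $X$ be the $\calP$-labelled complex given by Propositions~\ref{prop:build} and~\ref{prop:poset}. For a set $E$ of mergers of a tiling $x$ we put
\[X(x,E):=\bigcup_{t\in E}X_{x/t}.\]

\begin{lemma}\label{lem:conn}
Let $d\geq0$, let $E$ be a set of mergers of $x$, and let $M\subset E$ be a non-empty set of pairwise disjoint mergers. If $M=E$ or $|M|>qd$, then $X(x,E)$ is $(d-1)$-connected.
\end{lemma}
\begin{proof}
We use induction on $|E|$, for all $x$, $d$ and $M$ at once. Each $X_{x/t}$ is contractible, so the claim is clear if $d=0$ or $|E|=1$. Otherwise choose $t\in E$, with $t\notin M$ unless $M=E$. Let $E':=E\setminus\{t\}$, and let $E''$ consist of the members of $E'$ that are disjoint from $t$. These are mergers of $x/t$. Applying Lemma~\ref{lem:mergers}(3) to the labels of cells, we get
\[X(x,E)=X(x,E')\cup X_{x/t},\qquad X(x,E')\cap X_{x/t}=X(x/t,E'').\]
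If $M=E$, then $E'=E''$ is a non-empty set of pairwise disjoint mergers. If $M\neq E$, then $M\subset E'$ and $|M|>qd$. Moreover, each of the $q$ children of $t$ is a child of at most one member of $M$, so that $|M\cap E''|>q(d-1)\geq0$.

In both cases the induction hypothesis shows that $X(x,E')$ is $(d-1)$-connected and that $X(x/t,E'')$ is $(d-2)$-connected. The claim follows from Lemma~\ref{lem:glue}.
\end{proof}

\begin{cor}\label{cor:conn}
If $|x|\geq q^2d+q$, then $X_{<x}$ is $(d-1)$-connected.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:mergers}(2) we have $X_{<x}=X(x,E)$, where $E$ is the set of all mergers of $x$. By Lemma~\ref{lem:mergers}(1) this set contains $qd+1$ pairwise disjoint mergers.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}\label{sub:conclusion}

By construction, $X$ is a proper smooth $G$-CW-complex. By Proposition~\ref{prop:poset} it is the increasing union of the contractible subcomplexes $X_{z_l}$. Every map from a sphere to $X$ lands in one of them, so $X$ is contractible by Whitehead's theorem.

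By Corollary~\ref{cor:conn} and Proposition~\ref{prop:build}(2), the label of a $d$-cell has level less than $q^2d+q$. By (P1) there are finitely many orbits of such tilings, and by (L3) each tiling is the label of finitely many $d$-cells. Hence $X$ has finitely many orbits of $d$-cells for every $d$, and $\calA^D_{qr}$ is of type $F_\infty$.\qed

\end{document}
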